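\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Entropy of the Hamiltonian map and localization of a weakly interacting Bose gas in a quasiperiodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonian map which generates the stationary states of a weakly interacting Bose gas in the Aubry-Andr\'e potential of strength $\lambda$. Numerical phase portraits have suggested that this map becomes chaotic at the localization transition $\lambda=2$. We obtain rigorous results for its topological entropy $h$. For Diophantine frequency, every $\lambda>2$, and chemical potential $\mu$ near the bottom $E_0$ of the spectrum, $h$ equals $\ln3$ times the integrated density of states $N(\mu)$, up to an error smaller than any power of $\mu-E_0$. For every $\lambda<2$ the ratio $h/N(\mu)$ tends to zero in the same limit. The entropy per single particle state therefore jumps from $0$ to $\ln 3$ exactly at the transition. We also show that $h$ itself is positive for all $\lambda$ whenever $\mu>E_0$, so that the presence of chaos alone does not signal localization.
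\end{abstract}

\maketitle

\section{Introduction}

Localization of waves by disorder \cite{anderson} has been observed with ultracold atoms in speckle potentials \cite{billy} and in bichromatic lattices \cite{roati}. The latter realize the Aubry-Andr\'e (AA) model \cite{aa}, whose eigenstates change from extended to localized at the strength $\lambda=2$ of the quasiperiodic potential \cite{jit}. Weak repulsion competes with this localization. Its effect has been measured \cite{deissler}, and the ground state and its excitations have been computed in mean-field theory \cite{lellouch,ray,utesov}.

Ray, Pandey, Ghosh and Sinha \cite{ray} proposed to detect localization with a classical Hamiltonian map, in which the site index is time and the orbits are stationary states. From numerical phase portraits they associated the transition with an onset of chaos near $\lambda\approx2$. They also found that the interacting ground state occupies many distant sites. Symbolic descriptions of stationary states are known in other settings. Near the anti-integrable limit, where hopping is a small perturbation, the states are labelled by words in three letters \cite{abramovici,abk}. Localized modes of random chains have been continued into the nonlinear regime \cite{albanese,kopidakis}. For the continuous Gross-Pitaevskii equation, complete codings have been found for certain periodic potentials \cite{avramenko} and recently for certain quasiperiodic ones \cite{alfimov}. To our knowledge, none of these works determines the amount of chaos for couplings down to the transition, or shows that it distinguishes the two phases.

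In this work we do so at weak interaction, for every $\lambda\ne2$ and with no assumption that the hopping or the potential is small. Section II contains the single particle input, in particular an estimate which follows from an exact factorization of the AA Hamiltonian. In section III we state the results for the nonlinear map and derive its entropy in the localized and extended phases. In section IV we locate the actual onset of chaos. Section V contains our conclusions.

\section{Non-interacting Bosons in quasiperiodic potential}

In units of the hopping strength the AA Hamiltonian is
\begin{equation}
(Hx)_n=-x_{n+1}-x_{n-1}+V(\theta+n\beta)x_n,\qquad V(\xi)=-\lambda\cos2\pi\xi,
\end{equation}
where $\lambda\ge0$, $\beta$ is irrational and $\theta\in\mathbb T=\mathbb R/\mathbb Z$. The choice $\theta=1/2$ gives the potential of Ref.~\cite{ray}. The bottom $E_0$ of the spectrum and the integrated density of states $N(E)$ do not depend on $\theta$. The function $N$ is continuous. For every $\theta$ it gives the limiting number per site of Dirichlet eigenvalues below $E$ \cite{avron} and hence, by Sturm's theorem, the density of nodes of a real solution at energy $E$.

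Except in section IV we assume that $\beta$ is Diophantine,
\begin{equation}
|\sin\pi k\beta|\ge c|k|^{-\tau}\qquad(k\in\mathbb Z,\ k\neq0).
\label{dio}
\end{equation}
For the inverse golden mean, $\tau=1$. In sections II and III the positive constants $c,C$ may depend on $\lambda$ and $\beta$, but not on $\theta$.

\subsection{Lowest state and density of states}

We use three known facts.

(i) Aubry duality gives $N_\lambda(E)=N_{4/\lambda}(2E/\lambda)$ and $E_0(\lambda)=(\lambda/2)E_0(4/\lambda)$ \cite{aa,avron}.

(ii) For $\lambda\ne2$, $N$ is H\"older continuous with exponent $1/2$ (Theorem 1.2 of Ref.~\cite{aj}).

(iii) For $\lambda<2$ there is an analytic function $p>0$ on $\mathbb T$ such that $p_n=p(\theta+n\beta)$ solves $Hp=E_0p$.

Fact (iii) appears in this form in Lemma 5.1 of Ref.~\cite{li}. It follows from the analytic reducibility of the transfer matrices at $E_0$ to a constant with eigenvalue $\pm1$ \cite{eliasson,aj}. Reducibility gives real solutions $(\pm1)^np(\theta+n\beta)$ with $p$ analytic and $p(\xi+1)=\pm p(\xi)$. A solution at $E_0$ has at most one node, so an almost periodic one has none. Thus both signs are $+$ and $p$ has no zeros.

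Let $\lambda<2$ and $E=E_0+\epsilon^2$. Put $a(\xi)=p(\xi)p(\xi+\beta)$, $a_n=p_np_{n+1}$, $x_n=p_nu_n$ and $w_n=a_{n-1}(u_n-u_{n-1})/\epsilon$. The equation $Hx=Ex$ becomes
\begin{equation}
w_{n+1}=w_n-\epsilon p_n^2u_n,\qquad u_{n+1}=u_n+\epsilon w_{n+1}/a_n .
\label{lin}
\end{equation}
Its transfer matrix has the form $1+\epsilon B(\xi)+O(\epsilon^2)$. Denote averages over $\mathbb T$ by a bar. By Eq.~\eqref{dio}, $Y(\xi+\beta)-Y(\xi)=B(\xi)-\overline B$ has an analytic solution, and conjugation by $1+\epsilon Y$ replaces $B$ by $\overline B$. In suitable constant coordinates $\overline B$ generates a rotation with angular velocity $f^{-1/2}$, where
\begin{equation}
f(\lambda)=\Big[\,\overline{p^2}\ \cdot\ \overline{1/a}\,\Big]^{-1}.
\label{f}
\end{equation}
This is a lattice form of Leggett's expression for the superfluid fraction \cite{leggett}. Each half turn produces one node. Together with (i), this gives
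\begin{equation}
N(E_0+\epsilon^2)=\frac{\epsilon}{\pi}\times
\begin{cases}f(\lambda)^{-1/2},&\lambda<2,\\[2pt]
[\tfrac{\lambda}{2}f(4/\lambda)]^{-1/2},&\lambda>2,\end{cases}
\qquad+\,O(\epsilon^2).
\label{ids}
\end{equation}

\subsection{Wells of the localized phase}

Now let $\lambda>2$, and let $p$ be the function in (iii) for the dual coupling $4/\lambda$. For $\hat x(\xi)=\sum_nx_ne^{2\pi in\xi}$ we have
\[
\widehat{Hx}(\xi)=-2\cos(2\pi\xi)\hat x(\xi)-\tfrac\lambda2\big[e^{2\pi i\theta}\hat x(\xi+\beta)+e^{-2\pi i\theta}\hat x(\xi-\beta)\big].
\]
Let $P$ and $W$ be the convolution operators which multiply $\hat x$ by $p(\xi)$ and by $\frac\lambda2p(\xi)p(\xi+\beta)$. Let $S$ be diagonal with entries $s_n=1-e^{2\pi i(\theta+n\beta)}$. Eliminating $2\cos 2\pi\xi+E_0$ with the equation for $p$ gives the ground state representation
\begin{equation}
P(H-E_0)P=S^*WS .
\label{fac}
\end{equation}
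Since $p$ is analytic and positive, the matrix elements of $P^{\pm1}$ and $W^{\pm1}$ are bounded by $Ce^{-2\gamma|n-k|}$ for some $\gamma>0$. Their diagonal elements are positive constants.

For small $\rho>0$ we call the sites with $|s_n|\le\rho$ `wells' and list them in increasing order as $n_j$. They occur with bounded gaps. By Eq.~\eqref{dio}, $|s_n|+|s_k|\ge c|n-k|^{-\tau}$ for $n\ne k$, so the distance between wells is at least
\begin{equation}
D=c\rho^{-1/\tau}.
\end{equation}
Also $|s_n|\ge c|n-n_j|^{-\tau}$ if $n$ is not a well. Let $\Pi$ project on the wells and put $\Pi'=1-\Pi$. Consider any norm $\|u\|=\sup_n\omega_n|u_n|$ with $0<\omega_n\le e^{\gamma|n-k|}\omega_k$ for all $n,k$. We claim that every complex sequence of finite norm satisfies
\begin{equation}
\|u\|\le C_0\big(\|\Pi u\|+\rho^{-2}\|\Pi'(H-E_0)u\|\big)
\label{pin}
\end{equation}
for small $\rho$, with $C_0\ge1$ independent of $\rho$, $\theta$ and the weight.

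To prove this, note that $P^{\pm1}$ and $W^{\pm1}$ are uniformly bounded in these norms. So are $\Pi'(S^*)^{-1}P\Pi$ and $\Pi P\Pi'S^{-1}$, because exponential decay dominates the factor $|n-n_j|^\tau$. Moreover, $\Pi P\Pi$ and $\Pi W^{-1}\Pi$ are positive multiples of $\Pi$ up to $O(e^{-\gamma D})$, so they have bounded inverses on the wells. Put
\[
\tilde u=P^{-1}u,\quad v=S\tilde u,\quad q=Wv,\quad g=\Pi'(H-E_0)u,\quad r=\Pi(H-E_0)u .
\]
Eq.~\eqref{fac} reads $S^*q=P(g+r)$. Applying $\Pi$ and then $\Pi'$ gives
\[
\|r\|\le C(\rho\|q\|+\|g\|),\qquad \|\Pi'q\|\le C(\rho^{-1}\|g\|+\rho\|q\|).
\]
From $\Pi u=\Pi P\Pi\tilde u+\Pi P\Pi'S^{-1}v$ we obtain
\[
\|\Pi\tilde u\|\le C(\|\Pi u\|+\|q\|),\qquad\|\Pi v\|\le C\rho(\|\Pi u\|+\|q\|).
\]
Finally $\Pi v=\Pi W^{-1}q$ gives $\|\Pi q\|\le C(\|\Pi v\|+\|\Pi'q\|)$. Adding the bounds on $\Pi q$ and $\Pi'q$ and absorbing $C\rho\|q\|$, we find $\|q\|\le C(\rho\|\Pi u\|+\rho^{-1}\|g\|)$. Since $\|\tilde u\|\le\|\Pi\tilde u\|+C\rho^{-1}\|q\|$, Eq.~\eqref{pin} follows.

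We need two consequences. First, applying Eq.~\eqref{pin} to eigenvectors shows that $H\ge E_0+\rho^2/C_0$ between consecutive wells, with Dirichlet conditions. Second, let $u$ be bounded and satisfy $(H-E_0+Q)u=g$ off the wells, where $Q$ is a complex potential with $|Q_n|\le\rho^2/2C_0$. The weight $\omega_k=e^{-\gamma|n-k|}$ then gives
\begin{equation}
|u_n|\le2C_0\Big(\sup_je^{-\gamma|n-n_j|}|u_{n_j}|+\rho^{-2}\|\Pi'g\|_\infty\Big).
\label{decay}
\end{equation}

\section{Hamiltonian map of the weakly interacting Bose gas}

After rescaling by the square root of the repulsion $U>0$, real stationary states of the condensate satisfy
\begin{equation}
(Hx)_n+x_n^3=\mu x_n .
\label{dnls}
\end{equation}
With $y_n=x_n-x_{n-1}$ and $\xi_n=\theta+n\beta$, this is the map of Ref.~\cite{ray},
\begin{equation}
y_{n+1}=y_n+(V(\xi_n)-\mu-2)x_n+x_n^3,\qquad x_{n+1}=x_n+y_{n+1},\qquad\xi_{n+1}=\xi_n+\beta .
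\label{map}
\end{equation}
The interaction now enters only through $\mu$. Since $U$ times the density is the mean of $x_n^2$, the weakly interacting limit is $\mu\downarrow E_0$.

Evaluating Eq.~\eqref{dnls} where $|x_n|$ approaches its supremum shows that a nonzero bounded solution obeys $x_n^2\le\mu+\lambda+2$. The bounded orbits therefore form a compact invariant set, and we denote the topological entropy on this set by $h$. Let $\mathcal N_\theta(L,\eta)$ be the largest number of bounded real solutions such that any two differ by at least $\eta$ somewhere in $[0,L]$. The rotation has zero entropy, so Bowen's theorem \cite{bowen} gives
\begin{equation}
h=\sup_\theta\lim_{\eta\to0}\limsup_{L\to\infty}L^{-1}\ln\mathcal N_\theta(L,\eta).
\label{h}
\end{equation}

Our results are the following. In (A) and (B), $\beta$ is Diophantine and $\mu=E_0+\epsilon^2$.

\textbf{(A)} \emph{For every $\lambda>2$ there are $c,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$,}
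\begin{equation}
N(\mu-\Delta)\ln3\le h\le N(\mu+\Delta)\ln3,\qquad\Delta=\exp(-c\epsilon^{-1/\tau}).
\label{A}
\end{equation}

\textbf{(B)} \emph{For every $0\le\lambda<2$, $h=o(\epsilon)$ as $\epsilon\to0$.}

\textbf{(C)} \emph{For every $\lambda\ge0$ and every irrational $\beta$, $h>0$ if and only if $\mu>E_0$.}

By (ii), Eq.~\eqref{A} implies $h=N(\mu)\ln3+O(\Delta^{1/2})$. With Eq.~\eqref{ids} we obtain
\begin{equation}
\lim_{\mu\downarrow E_0}\frac{h}{N(\mu)}=\begin{cases}0,&\lambda<2,\\ \ln3,&\lambda>2,\end{cases}
\label{jump}
\end{equation}
and, for $\lambda>2$,
\begin{equation}
h=\frac{\ln3}{\pi}\sqrt{\frac{2(\mu-E_0)}{\lambda f(4/\lambda)}}+O(\mu-E_0).
\label{law}
\end{equation}

We begin with an inequality valid for all $\lambda$ and $\beta$. For a real solution $x$ and a finitely supported real cutoff $\phi$, expanding $\langle\phi x|H-E_0|\phi x\rangle\ge0$ gives
\begin{equation}
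\sum_n\phi_n^2x_n^4\le(\mu-E_0)\sum_n\phi_n^2x_n^2+\sum_n(\phi_{n+1}-\phi_n)^2x_nx_{n+1}.
\label{cut}
\end{equation}
Take for $\phi$ a tent of unit height. If $\mu\le E_0$, letting its width tend to infinity shows that every bounded solution vanishes, so $h=0$. If $\mu=E_0+\epsilon^2$, the width $1/\epsilon$ gives $\|x\|_\infty^4\le C\epsilon$.

\subsection{Multisite localization}

Let $\lambda>2$ and let $\epsilon$ be small. We first show that every bounded real solution satisfies
\begin{equation}
\|x\|_\infty\le\Lambda_0\epsilon
\label{amp}
\end{equation}
for a constant $\Lambda_0\ge1$. Put $A=\|x\|_\infty$, which we know to be small, and suppose $A\ge\epsilon$. Use Eq.~\eqref{decay} with $\rho^2=2C_0A^2$, $Q=x^2-\epsilon^2$ and $g=0$. It shows that $|x_{n_j}|\ge A/4C_0$ at some well, and that $|x_n|\le CAe^{-\gamma|n-n_j|}$ for $|n-n_j|\le D/2+1$. Taking for $\phi$ the indicator of $|n-n_j|\le D/2$ in Eq.~\eqref{cut} gives
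\[
A^4\le C\epsilon^2A^2+CA^2e^{-\gamma D}.
\]
Here $D=cA^{-1/\tau}$, so the last term is $o(A^4)$ and Eq.~\eqref{amp} follows.

From now on $\rho=\kappa\epsilon$. We will fix a constant $\Lambda$, then a large $\kappa$, and finally take $\epsilon$ small. The constants $C,C_1$ do not depend on $\Lambda$ or $\kappa$.

Let $\chi_j$ solve $(H-\mu)\chi_j=0$ off the wells, with value one at $n_j$ and zero at the other wells. It is real and supported between $n_{j-1}$ and $n_{j+1}$. By Eq.~\eqref{decay}, $|\chi_j(n)|\le2C_0e^{-\gamma|n-n_j|}$. Hence
\begin{equation}
d_j=\langle\chi_j|H-\mu|\chi_j\rangle\ge-C_1\epsilon^2,\qquad 1\le b_j=\sum_n\chi_j(n)^4\le C .
\end{equation}
Fix $\Lambda=\max(3\Lambda_0,2\sqrt{C_1})$.

Prescribe complex values $z_j$ at the wells, with $\|z\|_\infty<2\Lambda\epsilon$. Off the wells, Eq.~\eqref{dnls} is equivalent to
\[
x=\sum_jz_j\chi_j-G\,\Pi'x^3,
\]
where $G$ is the inverse of $\Pi'(H-\mu)\Pi'$ on the sites which are not wells. By Eq.~\eqref{decay}, the first term has supremum at most $4C_0\Lambda\epsilon$, and $G$ has norm at most $2C_0\rho^{-2}$ on $\ell^\infty$. For large $\kappa$ the right side is a contraction of the ball $\|x\|_\infty\le8C_0\Lambda\epsilon$.

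The fixed point $X(z)$ is holomorphic in $z$ and real for real $z$. Between two consecutive wells it depends only on the values at these two wells. The difference of $X=X(z)$ and $X'=X(z')$ solves a linear equation with $Q=X^2+XX'+X'^2-\epsilon^2$. Thus, for large $\kappa$,
\begin{equation}
|X_n(z)-X_n(z')|\le2C_0\sup_je^{-\gamma|n-n_j|}|z_j-z'_j| .
\label{lip}
\end{equation}
By Eq.~\eqref{amp}, every bounded real solution has the form $X(z)$. The remaining equations are
\begin{equation}
F_j(z_{j-1},z_j,z_{j+1})\equiv\big[(H-\mu)X+X^3\big]_{n_j}=0 .
\end{equation}

Put $\delta=e^{-\gamma D/4}$, which is smaller than any power of $\epsilon$. By Eq.~\eqref{lip}, setting $z_{j\pm1}=0$ changes $F_j$ by at most $C\Lambda\epsilon e^{-\gamma D}\le\epsilon\delta^2$. When only $z_j$ is nonzero, pairing $(H-\mu)X+X^3$ with $\chi_j$ gives
\[
F_j=d_jz_j+\sum_n\chi_j(n)X_n^3 .
\]
In that case $\|X\|_\infty\le2C_0|z_j|$ and $\|X-z_j\chi_j\|_\infty\le C(\Lambda/\kappa)^2|z_j|$. For large $\kappa$ we conclude that
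\begin{equation}
|F_j-d_jz_j-b_jz_j^3|\le\tfrac14|z_j|^3+\epsilon\delta^2
\label{normal}
\end{equation}
whenever $\|z\|_\infty<2\Lambda\epsilon$. Four statements follow directly for small $\epsilon$.

(a) If $|d_j|>\delta$ and $\delta/2\le|z_j|\le\delta$, then $|F_j-d_jz_j|<|d_jz_j|$.

(b) If $d_j\le\delta$ and $|z_j|=\Lambda\epsilon$, then $|F_j-b_jz_j^3|<|b_jz_j^3|$. Here we use $|d_j|\le\Lambda^2\epsilon^2/4$.

(c) If $z$ is real and $z_j=\pm\Lambda\epsilon$, then $F_j$ has the sign of $z_j$.

(d) If $z$ is real, $d_j>\delta$ and $F_j=0$, then $|z_j|\le\epsilon\delta$.

By (d) and Eq.~\eqref{lip}, every bounded real state decays exponentially away from the wells with $d_j\le\delta$, up to a remainder $O(\epsilon\delta)$. We show next that these wells have density $N(\mu)$, up to an error smaller than any power of $\epsilon$. This is a precise form of the multisite localization seen in Ref.~\cite{ray}.

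\subsection{Entropy in the localized phase}

Label the wells so that $[n_1,n_M]$ is the smallest interval with wells as endpoints which contains $[0,L]$. Let $M_-$ and $M_+$ count the $j\in[1,M]$ with $d_j<-\delta$ and with $d_j\le\delta$, respectively.

\emph{Number of wells.} A real vector supported strictly between $n_1$ and $n_M$ can be written as $u=\sum_{1<j<M}z_j\chi_j+u'$, where $u'$ vanishes at the wells. We have $\sum z_j^2\le\langle u|u\rangle$, $\langle u'|H-\mu|\chi_j\rangle=0$ and $\langle u'|H-\mu|u'\rangle\ge0$. The only off-diagonal terms among the $\chi_j$ couple neighbours, and they have size $|\chi_j(n_{j+1}-1)|\le\delta/2$.

It follows that $H\le\mu+2\delta$ as a quadratic form on the span of the $\chi_j$ with $d_j\le\delta$. Likewise $H\ge\mu-2\delta$ on the subspace where $z_j=0$ for all $j$ with $d_j<-\delta$. The min-max principle gives
\begin{equation}
N(\mu-2\delta)\le\liminf_{L\to\infty}\frac{M_-}{L}\le\limsup_{L\to\infty}\frac{M_+}{L}\le N(\mu+2\delta).
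\label{count}
\end{equation}

\emph{Lower bound on the entropy.} At each well with $d_j<-\delta$ choose one of the intervals
\[
[-\Lambda\epsilon,-\delta],\qquad[-\delta/2,\delta/2],\qquad[\delta,\Lambda\epsilon].
\]
At the other wells take $[-\Lambda\epsilon,\Lambda\epsilon]$. By (a) and (c), $F_j$ has opposite signs at the two ends of its interval, whatever the neighbouring values are. The Poincar\'e-Miranda theorem solves any finite set of these equations, with the remaining variables set to zero. A diagonal limit then solves all of them.

Thus every word in the letters $-,0,+$ is realized by a bounded state, and different words give states which differ by at least $\delta/2$ at some well. Consequently
\begin{equation}
\mathcal N_\theta(L,\delta/2)\ge3^{M_--2}.
\label{low}
\end{equation}

\emph{Upper bound on the entropy.} Wells with $|d_j|\le\delta$ are close to a bifurcation, and we cannot assume that a word determines a unique state. We use instead Gromov's volume argument for holomorphic maps \cite{gromov}, applied to the well amplitudes.

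Put $r_j=\delta$ if $d_j>\delta$, and $r_j=\Lambda\epsilon$ otherwise. Define
\[
\Gamma=\{z\in\mathbb C^M:\ |z_j|<r_j\ \text{for all } j,\quad F_2=\dots=F_{M-1}=0\}.
\]
Each component of this analytic set has complex dimension at least two. On $\Gamma$, the values of $X$ at two consecutive sites determine $X$ on all of $[n_1,n_M]$ through Eq.~\eqref{dnls}. Hence $\Gamma$ has pure dimension two.

Two standard facts apply to such a set \cite{chirka}. By Lelong's inequality, a ball of radius $\eta'$ centred on $\Gamma$ and contained in the polydisc contains volume at least $\pi^2\eta'^4/2$ of $\Gamma$. By Wirtinger's formula,
\begin{equation}
\operatorname{vol}\Gamma=\sum_{i<k}\int_{\mathbb C^2}\#\{z\in\Gamma:\ z_i=\zeta,\ z_k=\zeta'\}\,d^2\zeta\,d^2\zeta' .
\label{wirt}
\end{equation}

Fix $z_i$ and $z_k$, and consider the equations $F_j=0$ for $i<j<k$. Compare $F_j$ with $d_jz_j$ if $d_j>\delta$, and with $b_jz_j^3$ otherwise. By (a) and (b), the linear homotopy between the two systems has no zeros on the boundary of the polydisc. Rouch\'e's theorem in several variables \cite{chirka} shows that they have the same number of zeros, counted with multiplicity. This number is at most $3^{M_+}$. Each zero fixes $X$ at $n_i$ and $n_i+1$, so it extends to at most one point of $\Gamma$. Eq.~\eqref{wirt} now gives
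\[
\operatorname{vol}\Gamma\le CM^23^{M_+}.
\]

By Eq.~\eqref{amp} and (d), a bounded real solution gives a point of $\Gamma$ with $|z_j|\le r_j/3$. By Eq.~\eqref{lip}, solutions which differ by $\eta$ somewhere in $[0,L]$ give points at distance at least $\eta/2C_0$. The open balls of radius $\eta'=\min(\eta/4C_0,\delta/2)$ around these points are disjoint and lie in the polydisc. Therefore
\begin{equation}
\mathcal N_\theta(L,\eta)\le C\eta'^{-4}M^23^{M_+}.
\label{up}
\end{equation}
Eqs.~\eqref{h}, \eqref{count}, \eqref{low} and \eqref{up} prove (A), since $2\delta\le\exp(-c\epsilon^{-1/\tau})$.

\subsection{Entropy in the extended phase}

Let $\lambda<2$. Put $x_n=\epsilon p_nu_n$ and define $w_n$ as in Eq.~\eqref{lin}. The map becomes
\begin{equation}
w_{n+1}=w_n+\epsilon(p_n^4u_n^3-p_n^2u_n),\qquad u_{n+1}=u_n+\epsilon w_{n+1}/a_n .
\label{slow}
\end{equation}
On a bounded orbit, evaluation near the supremum of $|u_n|$ gives $|u_n|\le1/\min p$. Thus $w$ changes by at most $C$ in $1/\epsilon$ steps. If $|w_n|$ were large, $u$ would violate its bound during these steps. All bounded orbits therefore lie in a disc of the plane $Z=(u,w)$ which does not depend on $\epsilon$.

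Eq.~\eqref{slow} has the form $Z\mapsto Z+\epsilon v(\xi,Z)+\epsilon^2v_1(\xi,Z)$ with smooth $v$ and $v_1$. Multiply both by a smooth compactly supported cutoff in $Z$ which equals one on that disc, and keep the same names. For small $\epsilon$ this defines a smooth diffeomorphism $T_\epsilon$ of $\mathbb T\times S^2$, which contains all bounded orbits as a subsystem.

By Eq.~\eqref{dio}, the equation $Y(\xi+\beta,Z)-Y(\xi,Z)=v(\xi,Z)-\overline v(Z)$ has a smooth solution with compact support in $Z$. The substitution $Z=Z'+\epsilon Y(\xi,Z')$ turns $T_\epsilon$ into
\[
(\xi,Z')\mapsto\big(\xi+\beta,\ Z'+\epsilon\overline v(Z')+O(\epsilon^2)\big),
\]
where the remainder is $O(\epsilon^2)$ in every $C^k$ norm. This is an Euler scheme for the flow of $\overline v$.

After $m=\lfloor1/\epsilon\rfloor$ steps, the second component converges uniformly to the time-one map $\Phi$ of that flow. Gronwall's inequality bounds its derivatives of each order uniformly in $\epsilon$, so the convergence holds in $C^\infty$. Any sequence $\epsilon\to0$ has a subsequence along which $m\beta$ converges in $\mathbb T$. Along it, the conjugated $T_\epsilon^m$ converges to the product of a rotation and $\Phi$.

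This product has zero entropy, because every continuous flow on a compact surface does \cite{young}. Topological entropy is upper semicontinuous on $C^\infty$ diffeomorphisms of a compact manifold \cite{yomdin,newhouse}. Hence
\[
mh\le h_{\rm top}(T_\epsilon^m)\to0,
\]
which proves (B).

\section{Onset of chaos}

It remains to prove that $h>0$ for every $\mu>E_0$. Here $\lambda\ge0$ and the irrational $\beta$ are arbitrary, $\theta$ is fixed, and constants may depend on $\mu$. We show that kinks of the condensate are always pinned, by adapting Ushiki's argument against saddle connections \cite{ushiki}. We then join many kinks by constrained minimization, following the method of Mather and Rabinowitz \cite{mather,rabinowitz}.

\subsection{Pinning of a kink}

Some finitely supported vector has mean energy below $\mu$. This persists on an open set of phases, which every orbit of the rotation visits with bounded gaps. Hence there are $\ell_0$ and $c>0$ such that the lowest Dirichlet eigenvalue on every box $[n-\ell_0,n+\ell_0]$ is below $\mu-c$.

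The positive eigenvector, scaled to have maximum $\sqrt c$ and extended by zero, is a subsolution of Eq.~\eqref{dnls}. Its value at $n$ is bounded below uniformly, since its neighbouring values have bounded ratios. The constant $\sqrt{\mu+\lambda+2}$ is a supersolution above it. Monotone iteration from this constant gives a solution $\psi$ with $\inf\psi>0$.

With $x_n=\psi_nu_n$ and $\alpha_n=\psi_n\psi_{n+1}$, Eq.~\eqref{dnls} becomes
\begin{equation}
\alpha_n(u_{n+1}-u_n)+\alpha_{n-1}(u_{n-1}-u_n)=\psi_n^4(u_n^3-u_n).
\label{ac}
\end{equation}
Bounded solutions satisfy $|u_n|\le1$, by evaluation near the supremum. Thus $\psi$ is the only bounded solution with positive infimum. By uniqueness and compactness, $\psi_n$ is a continuous function of $\theta+n\beta$.

Eq.~\eqref{ac} is the Euler-Lagrange equation of
\begin{equation}
\mathcal E[u]=\sum_n\Big[\tfrac12\alpha_n(u_{n+1}-u_n)^2+\tfrac14\psi_n^4(1-u_n^2)^2\Big].
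\end{equation}
We minimize over subsets of the compact set $[-1,1]^{\mathbb Z}$, on which $\mathcal E$ is lower semicontinuous. The bounds $|u_n|\le1$ do not affect the equation. Indeed, at $u_n=\pm1$ we have $\pm\partial\mathcal E/\partial u_n\ge0$, while minimality gives the opposite inequality.

Extend $u$ to real arguments by linear interpolation, and define
\[
\mathcal W(t)=\min\{\mathcal E[u]:\ u(t)=0\}.
\]
Replacing $u_n$ by $\operatorname{sgn}(n-t)|u_n|$ preserves the constraint and does not raise the energy. So the minimum is attained by a kink which is nonpositive to the left of $t$, nonnegative to the right, and tends to $\pm1$ at $\pm\infty$.

We claim that $\mathcal W$ is not constant. Suppose that it is. Every sequence joining $-1$ to $1$ has a zero, so each of these kinks minimizes $\mathcal E$ among all such sequences and solves Eq.~\eqref{ac}. A nonzero solution cannot vanish at two consecutive sites. Different $t\in(0,1)$ therefore give different solutions, and there are uncountably many of them.

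To reach a contradiction we parametrize the complex solutions which tend to $1$ at $+\infty$. The linearization of Eq.~\eqref{ac} at $u=1$ is strictly diagonally dominant. For small complex $\zeta$, the contraction principle gives a unique solution on $[n,\infty)$ which stays near $1$ and has $u_n=1+\zeta$. The function $g_n(\zeta)=u_{n+1}-1$ is holomorphic, and
\[
g_n(\zeta)=\nu_n\zeta+O(\zeta^2),\qquad c\le\nu_n\le1-c,
\]
uniformly in $n$. The Koenigs limits
\[
K_n=\lim_{k\to\infty}(\nu_n\cdots\nu_k)^{-1}g_k\circ\dots\circ g_n
\]
converge on a fixed disc, because successive ratios tend to one geometrically. They satisfy $K_n(\zeta)=\zeta+O(\zeta^2)$ uniformly and $K_{n+1}\circ g_n=\nu_nK_n$.

For $\sigma\in\mathbb C$ put $u_k=1+K_k^{-1}(\nu_0\cdots\nu_{k-1}\sigma)$ for large $k$, and continue backwards with the polynomial recursion \eqref{ac}. Then $\Psi_+(\sigma)=(u_0,u_1)$ is an injective entire immersion. Its image consists of the initial data of all solutions tending to $1$ at $+\infty$. In the same way, $\Psi_-$ parametrizes the solutions tending to $-1$ at $-\infty$. The point $\Psi_+(0)=(1,1)$ is not in the image of $\Psi_-$.

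The analytic set $\{(\sigma,\sigma'):\Psi_-(\sigma)=\Psi_+(\sigma')\}$ is uncountable, so its non-isolated points form a nonempty closed subset of $\mathbb C^2$. By the identity theorem, this subset is the graph of an injective holomorphic function $\varphi$ on an open set $\Omega$. The function $\varphi$ has no zeros. Since its graph is closed, $|\varphi|\to\infty$ at every finite boundary point of $\Omega$.

Thus $1/\varphi$, extended by zero, is continuous on $\mathbb C$ and holomorphic off its zero set. By Rad\'o's theorem it is entire. It takes each nonzero value at most once, so it is affine and nonconstant. Then $\Psi_-(\sigma)=\Psi_+(\varphi(\sigma))\to(1,1)$ as $\sigma\to\infty$, which contradicts Liouville's theorem. This proves the claim.

\subsection{States with many kinks}

Choose $t_0,t_1$ with $\mathcal W(t_1)>\mathcal W(t_0)$. The coefficients of $\mathcal E$ are positive and continuous in the phase. Hence, for integers $m$, $\mathcal W(t+m)/\mathcal W(t)\to1$ uniformly in $t$ as $m\beta\to0$ in $\mathbb T$. Taking suitable integer translates of $t_1$, we find $t_-<t_0-2$, $t_+>t_0+2$ and $\eta_0>0$ such that
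\begin{equation}
\mathcal W(t_\pm+m)\ge\mathcal W(t_0+m)+\eta_0
\label{trap}
\end{equation}
for a set of integers $m$ with bounded gaps. We call the interval $(t_-+m,t_++m)$ a trap. From this set choose $\ell<m_1<m_2<\cdots$ with spacings between $\ell$ and some $\ell'$, where $\ell$ is large.

Select one trap from each of the pairs $(m_{2i-1},m_{2i})$, $1\le i\le M$. Let $u$ minimize $\mathcal E$ under the condition that it is alternately nonpositive and nonnegative on the closed intervals complementary to the selected traps, starting with nonpositive.

Consider a selected trap at $m$, say with $u\le0$ on its left. Comparison with a step bounds the energy of $u$ in $|n-m|\le\ell/3$ by a constant independent of $\ell$. The kink $v$ which attains $\mathcal W(t_0+m)$ also has bounded energy. So there are sites $k_\pm$, with $\ell/6\le\pm(k_\pm-m)\le\ell/3$, at which both $u$ and $v$ are within $C\ell^{-1/2}$ of $\pm1$.

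Replacing $u$ by $v$ between these sites is admissible. The energy of $u$ on $[k_-,k_+]$ is therefore at most $\mathcal W(t_0+m)+C\ell^{-1/2}$. If $u$ vanished at an end of the trap, continuing this piece by $\pm1$ would contradict Eq.~\eqref{trap} for large $\ell$. Hence $u$ is nonzero at the ends of all selected traps.

Nor can $u$ vanish at a site $n$ inside a complementary interval. Moving $u_n$ to the allowed side would lower the energy unless $u_{n\pm1}=0$, and these zeros would then propagate to the end of a trap. So no sign constraint is active, and $u$ solves Eq.~\eqref{ac}.

Suppose two selections differ at the $i$th pair. At the site $k_+$ just beyond the earlier trap, one solution has changed sign and has modulus at least $1/2$, while the other has not yet changed sign. We thus have $2^M$ bounded states which are separated by $\frac12\inf\psi$ within a length $2M\ell'+O(1)$. Therefore $h\ge(\ln2)/2\ell'>0$, which completes the proof of (C).

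\section{Conclusions}

We have made the relation between localization and chaos proposed in Ref.~\cite{ray} into an exact statement. Positive entropy occurs for every strength of the potential as soon as a condensate exists. What changes at $\lambda=2$ is the entropy per single particle state below the chemical potential, whose weak interaction limit jumps from $0$ to $\ln3$, as in Eq.~\eqref{jump}.

In the localized phase each such state corresponds to a well, which can be nearly empty or occupied with either sign. These three choices account for the whole entropy, up to an error smaller than any power of $\mu-E_0$. The resulting square root law, Eq.~\eqref{law}, has a coefficient fixed by the superfluid fraction $f(4/\lambda)$ of the dual non-interacting model. In the extended phase the map is close to a flow with one degree of freedom, and its entropy is of lower order.

These results concern real stationary states of the mean-field equation, and the range of $\mu$ covered by (A) depends on $\lambda$. We have not determined the behaviour of $h/N(\mu)$ at $\lambda=2$, the rate at which it vanishes for $\lambda<2$, or the area of the regular regions in the phase portraits.

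\end{document}
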